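\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\im}{\mathbf{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short solution of an equivalence problem]{A Short Solution of the Equivalence Problem for 7-Dimensional, 2-Nondegenerate CR Manifolds of Conformal Unitary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C. Porter attached an $\su(2,2)$- or $\su(3,1)$-valued parallelism to each 7-dimensional, 2-nondegenerate CR manifold whose cubic form is of conformal unitary type, assuming an isotropy-switching condition in split signature. We give a short, self-contained proof of this theorem. The principal bundle is written down directly, and the parallelism is determined by three linear trace conditions. We also recover the characterization of the homogeneous model by a single lowest-order invariant, the equivariance properties of the parallelism, and a non-flat example.
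\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first invariant of a CR manifold $M$ of hypersurface type is its Levi form. Where this form is nondegenerate, the work of Cartan (\cite{Cartan}), Tanaka (\cite{Tanaka}) and Chern--Moser (\cite{CM}) converts the CR structure into a parallelism on a bundle over $M$. Where it has a kernel, the next invariant is the cubic form. For 2-nondegenerate $M$ of dimension five, parallelisms were found by Isaev--Zaitsev (\cite{IZ}) and Medori--Spiro (\cite{MS}). In dimension seven, Porter (\cite{Porter}) proved the following result, whose terms are defined in \S\ref{background} and \S\ref{model}.

\begin{thm}\label{main}
Let $M$ be a 7-dimensional, 2-nondegenerate CR manifold of hypersurface type, with Levi kernel of rank one and cubic form of conformal unitary type. If the reduced Levi form is definite, put $\epsilon=1$ and $\su_\star=\su(2,2)$. Otherwise assume that $M$ is isotropy-switching, and put $\epsilon=-1$ and $\su_\star=\su(3,1)$.
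\begin{enumerate}
\item There are a canonical principal bundle $B\to M$ with 8-dimensional structure group, and a canonical $\su_\star$-valued parallelism $\omega$ on $B$. CR equivalences lift to bundle isomorphisms preserving $\omega$. Conversely, a local diffeomorphism between two such bundles that preserves $\omega$ locally covers a CR equivalence.
\item The following are equivalent: $M$ is locally CR equivalent to the homogeneous model $M_\star\subset Gr(2,4)$; the curvature $\Omega=\dd\omega+\omega\wedge\omega$ vanishes; near each point, one of the two functions $F^1,F^2$ in \eqref{F} vanishes identically.
\end{enumerate}
\end{thm}

By (1), the local invariants of $M$ are those of a coframing. They are the coefficients of $\Omega$ and their iterated derivatives, and Cartan's theory of coframings (\cite{Gardner}) applies to them.

Porter's proof consists of four reductions of a 21-dimensional structure group, followed by a prolongation. Porter--Zelenko (\cite{PZ}) and Gregorovi\v{c} (\cite{Greg1}) later obtained parallelisms for much larger classes by developing new versions of Tanaka's prolongation theory. The work closest to ours is \cite{Greg2}. There Gregorovi\v{c} shows that the leaf space of the Levi foliation carries a parabolic geometry; see \cite{SZ} for another use of the leaf space. He then applies the theory of normal Cartan connections, harmonic curvature and splitting operators (\cite{CS}). That route even yields a Cartan connection over $M$, which neither \cite{Porter} nor this paper constructs.

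The proof below needs no prolongation theory, Lie algebra cohomology or existence theorem for Cartan connections. We arrange an adapted coframing into the vector $u=(\eta^1,\overline\eta^2)^t$. The Levi kernel form $\eta^3$ then becomes an off-diagonal entry of a $2\times2$ connection matrix, so it never has to be normalized separately, and the remaining calculation is done with $2\times 2$ matrices. Three ideas are borrowed. The equation for $\dd u$ in Lemma \ref{descent} is an explicit case of the descent to the leaf space in \cite{Greg2}. The use of a form $\tau$ satisfying \eqref{dtheta}, followed by trace normalizations, is modeled on Chern's construction in \cite{CM}. The treatment of a curvature tensor as a binary quartic in \S\ref{bianchi} is familiar from twistor theory (\cite{AHS}). Our normalization differs from Porter's, but $F^1,F^2$ are his invariants.

Adapted coframings are found in \S\ref{background}. Part (1) of the theorem is proved in \S\ref{eqprob}, and part (2) in \S\S\ref{model}--\ref{bianchi}. The last two subsections, which the theorem does not depend on, recover the equivariance statement and the non-flat example of \cite{Porter}.

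\section{Background and Notation}\label{background}

\subsection{CR Manifolds and the Cubic Form}

Everything is smooth, and $\im=\sqrt{-1}$. The CR structure of $M$ is an involutive subbundle $H\subset\mathbb{C}TM$ of rank three such that $H\oplus\overline H=\mathbb{C}D$ for a hyperplane field $D$. A real form $\theta$ with kernel $D$ gives the Levi form $\mathcal{L}(Y,Z)=\im\theta([Y,\overline Z])$ on $H$. Its kernel $K$ has rank one, and the \emph{reduced Levi form} is the induced form on $H/K$. The bundle $K\oplus\overline K$ is the Cauchy characteristic distribution of $D$, so it is involutive.

A vector $X\in K$ acts antilinearly on $H/K$ by $\ad_XY=[X,\overline Y]$ modulo $K\oplus\overline H$. The cubic form is
\[
q_X(Y,Z)=\mathcal{L}(\ad_XY,Z)=\im\theta([[X,\overline Y],\overline Z]).
\]
It is symmetric in $Y,Z$ by the Jacobi identity, because $[X,[\overline Y,\overline Z]]$ lies in $\mathbb{C}D$. The manifold is \emph{2-nondegenerate} if $\ad_X\neq0$ for $X\neq0$.

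\begin{definition}
The cubic form has \emph{conformal unitary type} if for each $X\neq0$ there is $k\neq0$ with $\mathcal{L}(\ad_XY,\ad_XZ)=k\overline{\mathcal{L}(Y,Z)}$. In split signature, $M$ is \emph{isotropy-switching} if no such $\ad_X$ preserves a real line of $\mathcal{L}$-null vectors.
\end{definition}

\subsection{Local Coframings}

A local frame $\theta,\eta^1,\eta^2,\eta^3$ of the annihilator $\overline H^\perp$, with $\theta$ real, is an \emph{adapted coframing} if
\begin{equation}\label{adapted}
\begin{aligned}
\dd\theta&\equiv\im\eta^1\wedge\overline\eta^1+\epsilon\im\eta^2\wedge\overline\eta^2&&\bmod\theta,\\
\dd\eta^1&\equiv\epsilon\eta^3\wedge\overline\eta^2,\qquad\dd\eta^2\equiv\eta^3\wedge\overline\eta^1&&\bmod\theta,\eta^1,\eta^2.
\end{aligned}
\end{equation}

\begin{lemma}\label{coframe}
The hypotheses of Theorem \ref{main} hold if and only if adapted coframings exist near every point. The triple $(\theta,\eta^1,\eta^2)$ is unique exactly up to the changes
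\begin{equation}\label{changes}
\theta\mapsto t^2\theta,\quad\eta^j\mapsto te^{\im s_j}\eta^j+c_j\theta\qquad(t>0,\ s_j\in\mathbb{R},\ c_j\in\mathbb{C}),
\end{equation}
and the interchange $(\theta,\eta^1,\eta^2)\mapsto(\epsilon\theta,\eta^2,\eta^1)$.
\end{lemma}

\begin{proof}
Fix a nonvanishing section $X$ of $K$ and put $a=\ad_X$. Since $a$ is invertible, $q_X$ has two distinct null lines in $H/K$. These are the lines on which $aY\perp Y$, so the conformal unitary condition shows that $a$ permutes them. A line preserved by $a$ would be $\mathcal{L}$-null, and an antilinear map of a complex line always preserves some real line. The hypotheses exclude this. Hence $a$ interchanges the two lines, and they are $\mathcal{L}$-orthogonal.

After a possible change of sign of $\theta$, the lines have generators $e_1,e_2$ in which $\mathcal{L}=\diag(1,\epsilon)$. As $q_X$ is symmetric, we can rescale $X$ so that $ae_1=-e_2$ and $ae_2=-\epsilon e_1$. Because $\overline H$ and $K\oplus\overline K$ are involutive, these statements amount to \eqref{adapted} for a coframing dual to $e_1,e_2,X$.

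Conversely, \eqref{adapted} gives these formulas for $\mathcal{L}$ and $a$. They imply the conformal unitary condition and $a^2=\epsilon$, so $a$ preserves no real line when $\epsilon=-1$. They also show that $e_1,e_2$ span the null lines of $q_X$. Thus only the listed changes are possible, and each of them preserves \eqref{adapted} after $\eta^3$ is rescaled.
\end{proof}

\section{The Equivalence Problem}\label{eqprob}

From now on, $\equiv$ means congruence modulo $\theta$ unless another modulus is shown.

\subsection{Matrix Notation}

Let $h=\diag(h_1,h_2)=\diag(1,-\epsilon)$. Put $w^*=\overline w^th$ for a column $w$, and $A^*=h\overline A^th$ for a $2\times2$ matrix $A$. Call $A$ \emph{skew} if $A^*=-A$. Given an adapted coframing, set
\[
u=\begin{bmatrix}\eta^1\\ \overline\eta^2\end{bmatrix},\qquad
\lambda=-\im u^*\wedge u,\qquad\mu=\overline u^1\wedge\overline u^2,
\]
so that $\dd\theta\equiv\lambda$.

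Let $G$ be the quotient by scalars of the unitary group of the Hermitian form
\[
z^0\overline z^3+z^3\overline z^0+|z^1|^2-\epsilon|z^2|^2
\]
on $\mathbb{C}^4$. Its Lie algebra is $\su_\star$. Modulo imaginary scalar matrices, an $\su_\star$-valued one-form is uniquely written
\begin{equation}\label{omega}
\omega=\begin{bmatrix}\tau&-v^*&\im\psi\\ u&A&v\\ \im\theta&-u^*&-\tau\end{bmatrix},\qquad\theta,\tau,\psi\text{ real},\quad A\text{ skew}.
\end{equation}
The curvature $\Omega$ has the same shape, with $\theta,u,\tau,A,v,\psi$ replaced by
\begin{equation}\label{curv}
\begin{aligned}
\Theta&=\dd\theta-2\tau\wedge\theta-\lambda,\\
T&=\dd u+(A-\tau)\wedge u+\im v\wedge\theta,\\
\kappa&=\dd\tau-\re(v^*\wedge u)-\psi\wedge\theta,\\
R&=\dd A+A\wedge A-u\wedge v^*-v\wedge u^*+\im\Imag(v^*\wedge u)\id,\\
V&=\dd v+(A+\tau)\wedge v+\im u\wedge\psi,\\
\Psi&=\dd\psi+2\tau\wedge\psi+\im v^*\wedge v.
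\end{aligned}
\end{equation}
Two entries of the Bianchi identity $\dd\Omega=\Omega\wedge\omega-\omega\wedge\Omega$ will be needed in this section:
\begin{align}
\kappa\wedge\theta&=\Imag(u^*\wedge T)&&\text{if }\Theta=0,\label{B0}\\
\dd T+(A-\tau)\wedge T&=R\wedge u+\im V\wedge\theta&&\text{if }\Theta=\kappa=0.\label{B1}
\end{align}

\subsection{The Principal Bundle}

A \emph{gauge} is a triple $(\theta,u,\tau)$ of local forms on $M$, where $\theta,u$ come from an adapted coframing and $\tau$ is a real one-form with
\begin{equation}\label{dtheta}
\dd\theta=2\tau\wedge\theta+\lambda.
\end{equation}
Such a $\tau$ exists and is unique up to multiples of $\theta$.

Let $P^\circ\subset G$ be the stabilizer of the plane $o=\{z^1=z^3=0\}$. Write $Z_c$ and $E$ for the matrices \eqref{omega} in which only $v=c$, respectively only $\psi=1$, is nonzero. Each element of $P^\circ$ is uniquely a product $\diag(t,g,t^{-1})\exp(Z_c)\exp(yE)$ with $t>0$, $g$ diagonal unitary, $c\in\mathbb{C}^2$ and $y\in\mathbb{R}$. So $\dim P^\circ=8$. The antilinear involution
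\[
\sigma(z)=(\overline z^0,\overline z^2,\overline z^1,-\epsilon\overline z^3)
\]
normalizes $G$ and $P^\circ$, and we put $P=P^\circ\cup P^\circ\sigma$.

A $P$-valued function $p$ acts on forms \eqref{omega} by $\omega\mapsto p^{-1}\omega p+p^{-1}\dd p$, and then $\Omega\mapsto p^{-1}\Omega p$. The new $\theta,u,\tau$ depend only on the old ones. For the three factors above and for $\sigma$ they are, respectively,
\begin{gather*}
(t^2\theta,\ tg^{-1}u,\ \tau+\dd t/t),\qquad(\theta,\ u-\im c\theta,\ \tau+\re(c^*u)),\\
(\theta,\ u,\ \tau+y\theta),\qquad(\epsilon\theta,\ (\overline u^2,\overline u^1)^t,\ \tau).
\end{gather*}
Equation \eqref{dtheta} says $\Theta=0$, so it is preserved. Comparing with Lemma \ref{coframe}, we see that $P$-valued functions act simply transitively on the gauges over an open set.

The gauges are therefore the local sections of a principal $P$-bundle $B\to M$. A gauge over $U$ identifies $B|_U$ with $U\times P$. Acting on that gauge by the fiber coordinate $p$ gives forms on $U\times P$, and these glue to \emph{tautological forms} $\theta,u,\tau$ on $B$ satisfying \eqref{dtheta}. A CR equivalence carries gauges to gauges, so it lifts to a bundle isomorphism preserving the tautological forms.

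\subsection{The Structure Equations}

\begin{lemma}\label{descent}
For each gauge there are a skew matrix $A$ of one-forms and a $\mathbb{C}^2$-valued function $N$ such that
\begin{equation}\label{du}
\dd u\equiv(\tau-A)\wedge u+N\mu.
\end{equation}
The forms $\theta,u^1,\overline u^2,A^1_2$ are a frame of $\overline H^\perp$.
\end{lemma}

\begin{proof}
Modulo $\theta$ and products of two of $\eta^1,\eta^2,\overline\eta^1,\overline\eta^2$, we have
\[
\dd\eta^1=\epsilon\eta^3\wedge\overline\eta^2+\alpha_1\wedge\eta^1+\alpha\wedge\eta^2,\qquad
\dd\eta^2=\eta^3\wedge\overline\eta^1+\alpha'\wedge\eta^1+\alpha_2\wedge\eta^2,
\]
where $\alpha,\alpha',\alpha_1,\alpha_2$ are combinations of $\eta^3,\overline\eta^3$. In $\dd^2\theta=0$, the terms containing $\eta^2\wedge\overline\eta^1$ and one of $\eta^3,\overline\eta^3$ give $\alpha=-\epsilon\overline\alpha'$. The $\eta^3\wedge\overline\eta^3\wedge\overline\eta^1$ term of $\dd^2\eta^1$ is then
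\[
\eta^3\wedge(\alpha-\epsilon\overline\alpha')\wedge\overline\eta^1=2\eta^3\wedge\alpha\wedge\overline\eta^1,
\]
so $\eta^3\wedge\alpha=0$. Likewise $\dd^2\eta^2=0$ gives $\eta^3\wedge\alpha'=0$. Thus $\alpha$ is a multiple of both $\eta^3$ and $\overline\eta^3$, and $\alpha=\alpha'=0$. It follows that
\begin{equation}\label{F}
\dd\eta^1\equiv F^1\overline\eta^1\wedge\eta^2\ \bmod\theta,\eta^1,\overline\eta^2,\qquad
\dd\eta^2\equiv F^2\overline\eta^2\wedge\eta^1\ \bmod\theta,\eta^2,\overline\eta^1
\end{equation}
for some functions $F^1,F^2$. This is \eqref{du} with $N=(F^1,-\overline{F^2})^t$ and some matrix $A$, not yet skew.

Differentiating \eqref{dtheta} gives $u^*\wedge(A+A^*)\wedge u\equiv0$. The four forms $\overline u^a\wedge u^b$ are independent, so $A+A^*\equiv C+C^*$, where the entries of $C$ are combinations of $u^1,u^2$. The terms with exactly one factor $\overline u$ then give $C\wedge u=0$. Subtracting $C$ and a multiple of $\theta$ from $A$ makes it skew and preserves \eqref{du}.

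Now $\overline{A^2_1}=\epsilon A^1_2$. Comparing \eqref{du} with \eqref{adapted} shows that $(\eta^3+\epsilon A^1_2)\wedge\overline\eta^j$ vanishes modulo $\theta,\eta^1,\eta^2$ for both $j=1,2$. Hence $\eta^3\equiv-\epsilon A^1_2$ modulo $\theta,\eta^1,\eta^2$.
\end{proof}

A \emph{solution} is a form \eqref{omega} on an open subset of $B$ whose entries $\theta,u,\tau$ are the tautological forms, and which satisfies
\begin{equation}\label{SE}
T=N\mu,\qquad\kappa=0
\end{equation}
for some $\mathbb{C}^2$-valued function $N$. We will twice use the following observation:
\begin{equation}\label{trick}
\text{if $\alpha$ is a skew matrix of one-forms and $\alpha\wedge u\equiv b\mu$, then $b=0$ and $\alpha\equiv0$.}
\end{equation}
Indeed, reduction modulo $u$ gives $b=0$. By Cartan's lemma the entries of $\alpha$ then lie in the span of $\theta,u$. By skewness they also lie in the span of $\theta,\overline u$.

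\begin{lemma}\label{solutions}
Solutions exist locally. From any one of them, all others are obtained by
\begin{equation}\label{freedom}
A\mapsto A+S\theta,\qquad v\mapsto v-\im Su+c\theta,\qquad\psi\mapsto\psi+\re(c^*u)+r\theta,
\end{equation}
for arbitrary functions $S$ (skew), $c$ (in $\mathbb{C}^2$) and $r$ (real). Every solution is a parallelism, and its entries $\theta,u^1,\overline u^2,A^1_2$ span the pullback of $\overline H^\perp$.
\end{lemma}

\begin{proof}
Complete a gauge over $U$ to a matrix \eqref{omega}, using Lemma \ref{descent} and $v=\psi=0$. Acting by the fiber coordinate gives a form $\omega_0$ on $U\times P^\circ$, and such sets cover $B$. This form restricts to the Maurer--Cartan form on the fibers. The entries $\theta,u^1,\overline u^2,A^1_2$ describe the induced map $o\to\mathbb{C}^4/o$, so their span is unchanged by $P^\circ$. Hence $\omega_0$ is a parallelism with the last stated property.

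The curvature of $\omega_0$ is semibasic and still satisfies $T\equiv N\mu$ for some $N$. Adding a semibasic form to $v$ achieves $T=N\mu$. Then $\kappa\wedge\theta=0$ by \eqref{B0}, and adding a semibasic form to $\psi$ achieves $\kappa=0$. We obtain a solution with both properties.

The difference of two solutions satisfies
\[
\delta A\wedge u+\im\,\delta v\wedge\theta=\delta N\,\mu,\qquad\re(\delta v^*\wedge u)+\delta\psi\wedge\theta=0.
\]
By \eqref{trick}, $\delta N=0$ and $\delta A=S\theta$. So $\delta v=-\im Su+c\theta$. Since $u^*\wedge Su$ is real, the second equation says $\delta\psi\equiv\re(c^*u)$. Conversely, every change \eqref{freedom} satisfies both equations and preserves both properties.
\end{proof}

\subsection{Normalization}

Fix a solution. Call a vector $Y$ \emph{characteristic} if it is annihilated by $\theta,u,\overline u$. Contracting \eqref{B1} with a real characteristic $Y$ gives
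\[
\iota_YR\wedge u\equiv\big(YN+(A+\tau+\tr A)(Y)N\big)\mu.
\]
By \eqref{trick}, both sides vanish modulo $\theta$ and $\iota_YR\equiv0$. Therefore
\begin{equation}\label{RW}
YN=-(A+\tau+\tr A)(Y)N,\qquad R=R_0+\theta\wedge W,
\end{equation}
where $R_0$ involves only $u,\overline u$, and $W$ is a skew matrix of one-forms defined modulo $\theta$.

In the coframing $\theta,\tau,\psi,u^a,\overline u^a,v^a,\overline v^a,A^a_b$, let $X_a$ be the vector field dual to $u^a$ and $Y_0$ the one dual to $\psi$. Define a real operator on two-forms, and a matrix of two-forms, by
\[
\Lambda\Xi=-\im\sum_ah_a\,\Xi(X_a,\overline X_a),\qquad\Pi=\im u\wedge u^*.
\]
Then $\tr\Pi=\lambda$, $\Lambda\Pi=\id$ and $\Lambda\lambda=2$. For a $2\times2$ matrix $S$ of functions or forms, put
\[
\Delta(S)=\lambda\wedge S+S\wedge\Pi+\Pi\wedge S+\tr(S\wedge\Pi)\id.
\]
For a matrix of functions we have
\begin{equation}\label{invertible}
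\Lambda\Delta(S)=4S+(\tr S)\id,
\end{equation}
which is an invertible operator on all matrices and on skew ones.

\begin{prop}\label{normal}
There is exactly one solution on $B$ satisfying
\begin{equation}\label{norm}
\Lambda R=0,\qquad\tr W(X_1)=\tr W(X_2)=0,\qquad\Lambda\Psi=0.
\end{equation}
\end{prop}

\begin{proof}
We substitute \eqref{freedom} into \eqref{curv}, and show that the three conditions determine $S,c,r$ in turn. The resulting local solutions then agree on overlaps.

First, $R$ changes modulo $\theta$ by
\[
S\lambda+\im u\wedge u^*S+\im Su\wedge u^*-\im(u^*\wedge Su)\id=\Delta(S).
\]
The fields $X_a$ change by characteristic vectors, which by \eqref{RW} does not affect $\Lambda R$. By \eqref{invertible}, a unique $S$ achieves $\Lambda R=0$.

Next let $S=0$. Then $W$ changes by $uc^*-cu^*+\im\Imag(c^*u)\id$, whose trace is $4\im\Imag(c^*u)$, and $X_a$ changes by $-\frac12c^*_aY_0$. So $\tr W(X_a)$ changes by
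\[
\big(2-\tfrac12\tr W(Y_0)\big)c^*_a.
\]
The factor is nonzero because $\tr W(Y_0)$ is imaginary. Thus a unique $c$ achieves the second condition.

Finally let $S=0$ and $c=0$. Then $R$ and $X_a$ are unchanged, and $\Psi$ changes by $r\lambda$ modulo $\theta$. So $\Lambda\Psi$ changes by $2r$, and a unique $r$ achieves the third condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\omega$ be the solution in Proposition \ref{normal}. The lift of a CR equivalence preserves $\theta,u,\tau$, so by uniqueness it preserves $\omega$. Conversely, a local diffeomorphism preserving $\omega$ preserves the span of $\theta,u^1,\overline u^2,A^1_2$, which is the pullback of $\overline H^\perp$. The real vectors annihilated by these forms are exactly those tangent to the fibers of $B$. Hence the map locally descends to a diffeomorphism preserving $\overline H$.
\end{proof}

\section{The Parallelism}

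\subsection{Homogeneous Model}\label{model}

The model is the orbit $M_\star=G\cdot o=G/P^\circ$, a real hypersurface in $Gr(2,4)$. Write the Maurer--Cartan form of $G$ as in \eqref{omega}. The $(1,0)$-forms of the Grassmannian pull back to the span of the entries $\theta,u^1,\overline u^2,A^1_2$ describing the map $o\to\mathbb{C}^4/o$. The equations $\Theta=T=0$ show that $\theta,u^1,\overline u^2,-\epsilon A^1_2$ pull back along any local section to an adapted coframing of $M_\star$ with $F^1=F^2=0$.

Under \eqref{changes}, the forms $|F^1|^2\theta$ and $|F^2|^2\theta$ are unchanged, and the interchange in Lemma \ref{coframe} swaps them up to sign. Thus $F^1=F^2=0$ in every adapted coframing of a manifold locally equivalent to $M_\star$.

Suppose next that $\Omega=0$ on $B$. By Cartan's theorem (\cite[Thm 1.6.10]{IL}), a Lie-algebra-valued form satisfying the Maurer--Cartan equation is locally the pullback of the Maurer--Cartan form by a map to the group. This map is a local diffeomorphism because $\omega$ is a parallelism. As in the proof of part (1), it covers a local CR equivalence $M\to M_\star$. The following subsection supplies the remaining implication of Theorem \ref{main}(2).

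\subsection{Bianchi Identities, Fundamental Invariants}\label{bianchi}

Besides \eqref{B1}, the Bianchi identity of a solution contains
\begin{equation}\label{B2}
\dd\tr R=4(V^*\wedge u-v^*\wedge T+\Psi\wedge\theta).
\end{equation}
This is its upper left entry, since $\tr R=\dd\tr A+4\im\Imag(v^*\wedge u)$. When $T=0$, two more entries read
\begin{align}
\dd R+A\wedge R-R\wedge A&=u\wedge V^*-V\wedge u^*+(V^*\wedge u+\Psi\wedge\theta)\id,\label{B3}\\
\dd V+(A+\tau)\wedge V&=R\wedge v-\im u\wedge\Psi.\label{B4}
\end{align}

\begin{prop}
If $F^1$ or $F^2$ vanishes on an open set $U\subset M$, then $\Omega=0$ over $U$.
\end{prop}

\begin{proof}
\emph{Step 1: $T=0$.} One component of $N$ vanishes on $U\times P^\circ$. By \eqref{RW}, the vector field dual to $A^1_2$ takes $N^1$ to $-N^2$, and the one dual to $A^2_1$ takes $N^2$ to $-N^1$. So both components vanish, and $N=0$ over $U$.

\emph{Step 2: $R_0=0$.} Identity \eqref{B1} now says $R_0\wedge u=0$ and $V\equiv\im W\wedge u$. Then $V^*\equiv-\im u^*\wedge W$, and \eqref{B3} becomes
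\begin{equation}\label{key}
\dd R_0+A\wedge R_0-R_0\wedge A+\Delta(W)\equiv0.
\end{equation}
Since $R_0\wedge u=0$, the matrix $R_0$ has no $\overline u\wedge\overline u$ terms, and by skewness it has no $u\wedge u$ terms. Write $(R_0)^a_b=R^{ad}_{bc}\,u^c\wedge u^*_d$, summing over repeated indices. The equations $R_0\wedge u=0$, $u^*\wedge R_0=0$ and $\Lambda R=0$ say that $R^{ad}_{bc}$ is symmetric in each pair of indices and trace-free. So every component equals, up to sign, one of
\begin{equation}\label{five}
R^{11}_{22},\quad R^{11}_{12},\quad R^{11}_{11},\quad R^{12}_{11},\quad R^{22}_{11}.
\end{equation}
The first of these vanishes by CR integrability. Indeed, $\theta,u^1,\overline u^2,A^1_2$ generate an ideal closed under $\dd$. By \eqref{curv} this ideal contains $R^1_2$, which is congruent to $R^{11}_{22}u^2\wedge\overline u^1$ modulo the ideal.

Contract \eqref{key} with a complex characteristic vector field $Y$. We obtain
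\begin{equation}\label{vertical}
\mathrm{Lie}_YR_0+[A(Y),R_0]+\Delta(W(Y))\equiv0,
\end{equation}
where $\mathrm{Lie}_Yu\equiv(\tau-A)(Y)u$ and $\mathrm{Lie}_Yu^*\equiv u^*(\tau+A)(Y)$. As $\Lambda R_0=0$ identically, $\Lambda$ annihilates the first two terms. Hence $W(Y)=0$ by \eqref{invertible}. For $Y$ dual to $A^1_2$, equation \eqref{vertical} then reads
\[
YR^{11}_{22}=4R^{11}_{12},\quad YR^{11}_{12}=3R^{11}_{11},\quad YR^{11}_{11}=-2R^{12}_{11},\quad YR^{12}_{11}=-R^{22}_{11}.
\]
So all five functions \eqref{five} vanish.

\emph{Step 3: $R=0$.} We just saw that $W$ annihilates characteristic vectors, so \eqref{norm} gives $\tr W\equiv0$. By \eqref{key}, $\Delta(W)\equiv0$, and the trace of this equation is $4\tr(W\wedge\Pi)\equiv0$. The polarized Cayley--Hamilton identity for $2\times2$ matrices now gives $W\wedge\Pi+\Pi\wedge W\equiv\lambda\wedge W$. Hence $2\lambda\wedge W\equiv0$. Since $\lambda$ has rank four, $W\equiv0$.

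\emph{Step 4: $V=\Psi=0$.} Now $V=\theta\wedge\beta$ for a column $\beta$ of one-forms. Identities \eqref{B2} and \eqref{B3} give
\[
V^*\wedge u+\Psi\wedge\theta=0,\qquad\beta^a\wedge\overline u^d+u^a\wedge\overline\beta^d\equiv0\quad(a,d=1,2).
\]
By Cartan's lemma, $\beta^a$ lies in the span of $\theta,u^a,\overline u^d$ for both values of $d$. Thus $\beta^a\equiv b_au^a$, with $b_a+\overline b_d=0$ for all $a,d$. That is, $\beta\equiv\im bu$ with $b$ real. The first equation gives $\Psi\equiv-b\lambda$, and $\Lambda\Psi=0$ forces $b=0$. So $V=0$ and $\Psi\equiv0$. Finally, \eqref{B4} gives $u^1\wedge\Psi=u^2\wedge\Psi=0$. A two-form divisible by each of $\theta,u^1,u^2$ is zero.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Equivariance}

A parallelism on a principal bundle is a \emph{Cartan connection} if it reproduces the generators of the action and satisfies $\rho_p^*\omega=p^{-1}\omega p$ for each right translation $\rho_p$. The curvature of a Cartan connection is semibasic. Let $P^2=\exp(\mathbb{R}E)$.

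\begin{prop}
The form $\omega$ is a Cartan connection for $B\to B/P^2$. If $\Omega\neq0$, it is not a Cartan connection for $B\to M$.
\end{prop}

\begin{proof}
The terms containing $\theta$ in \eqref{B1} give
\begin{equation}\label{V}
V\equiv\im W\wedge u-N(\overline v^1\wedge\overline u^2+\overline u^1\wedge\overline v^2)\quad\bmod\theta,\mu.
\end{equation}
So $V$ is not semibasic over $M$ where $N\neq0$, which proves the second claim.

For the first claim, $\omega$ reproduces generators because it differs from $\omega_0$ by semibasic forms. Let $p=\exp(yE)$ with $y$ constant. The form $p^{-1}\omega p$ has the same entries $\theta,u,\tau$ as $\rho_p^*\omega$, and the same $T,\kappa,R,\Psi$ as $\omega$. Its fields $X_a$ are $X_a-\im yY_a$, where $Y_a$ is dual to $v^a$. By the uniqueness in Proposition \ref{normal}, it suffices to check \eqref{norm} for these fields. So we must show
\begin{equation}\label{need}
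\tr W(Y_a)=0,\qquad\sum_ah_a\Psi(Y_a,\overline X_a)=0,\qquad\Psi(Y_a,\overline Y_b)=0.
\end{equation}

Wedge \eqref{B2} with $\lambda\wedge\theta$, and use \eqref{V}, $\mu\wedge\lambda=0$ and $\Pi\wedge\lambda=\frac12\lambda^2\id$. This gives $\dd\tr R\wedge\lambda\wedge\theta=-2\tr W\wedge\lambda^2\wedge\theta$. On the other hand, $\Lambda R=0$ implies $\tr R\wedge\dd\theta\wedge\theta=0$, whose derivative gives $\dd\tr R\wedge\lambda\wedge\theta=\tr W\wedge\lambda^2\wedge\theta$. Hence $\tr W$ involves only $\theta,u,\overline u$, and $\tr W\equiv0$ by \eqref{norm}.

Thus $\tr R$ involves only $u,\overline u$. The coefficients of $\theta\wedge v^a\wedge\overline u^b$ and $\theta\wedge v^a\wedge\overline v^b$ in \eqref{B2} now give
\[
4\Psi(Y_a,\overline X_b)=\im\tr R(X_a,\overline X_b),\qquad\Psi(Y_a,\overline Y_b)=0.
\]
Together with $\Lambda R=0$, this proves \eqref{need}.
\end{proof}

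\subsection{A Non-Flat Example}

The following hypersurface is Porter's (\cite{Porter}). Put $x_j=z^j+\overline z^j$, and let $M\subset\mathbb{C}^4$ be given by
\[
x_4=f(x_1,x_2,x_3)=-x_3\ln\frac{x_1x_2}{x_3^2},\qquad x_1,x_2,x_3>0.
\]
For $j\leq3$ let $f_j=\partial f/\partial x_j$ and $\zeta^j=\dd z^j/x_j$, so that $\dd\zeta^j=\zeta^j\wedge\overline\zeta^j$. With $\alpha^j=\zeta^j-\zeta^3$ for $j=1,2$, set
\[
\theta=\frac{2\im}{x_3}\Big(\dd z^4-\sum_jf_j\dd z^j\Big),\qquad\eta^1=\alpha^1+\im\alpha^2,\qquad\eta^2=\alpha^1-\im\alpha^2,\qquad\eta^3=\zeta^3.
\]
The form $\theta$ is real on $M$. The Hessian of $f$ is $x_3\sum_{j=1}^2(\dd x_j/x_j-\dd x_3/x_3)^2$, and we find
\begin{align*}
\dd\theta&\equiv\im\eta^1\wedge\overline\eta^1+\im\eta^2\wedge\overline\eta^2,\\
\dd\eta^1&=\eta^3\wedge\overline\eta^2+\eta^1\wedge\overline\eta^3+\alpha^1\wedge\overline\alpha^1+\im\alpha^2\wedge\overline\alpha^2,\\
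\dd\eta^2&=\eta^3\wedge\overline\eta^1+\eta^2\wedge\overline\eta^3+\alpha^1\wedge\overline\alpha^1-\im\alpha^2\wedge\overline\alpha^2.
\end{align*}
So the coframing is adapted with $\epsilon=1$, and Theorem \ref{main} applies by Lemma \ref{coframe}. Reducing $\dd\eta^1$ modulo $\eta^1,\overline\eta^2$ gives $F^1=(\im-1)/4\neq0$. Hence no open subset of $M$ is CR equivalent to an open subset of $M_\star$.

\end{document}
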